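\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Pf}{\operatorname{Pf}}

\title{A Short Proof of the Virasoro Constraints for the Mironov-Morozov Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mironov and Morozov expanded the Kontsevich-Witten tau function in Schur Q-polynomials, and
Liu and Yang proved directly that this expansion obeys the Virasoro constraints. We give a short
algebraic proof of their theorem. One formal integration by parts turns the series into a
determinant, and one differential equation for this determinant contains all the constraints.
We also recover the fact that the rescaled series is a hypergeometric BKP tau function.
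\end{abstract}

\section{Introduction}

The Kontsevich-Witten tau function $\tau_{KW}$ collects the integrals of $\psi$-classes over all
moduli spaces of stable curves. By Kontsevich's proof \cite{K} of Witten's conjecture \cite{W}, it
solves the KdV hierarchy, and it can be characterized by linear differential equations called
Virasoro constraints. Mironov and Morozov \cite{MM} found that its coefficients take a product form
in the basis of Schur Q-polynomials. The purpose of this paper is to give a short proof of their
formula and of the corresponding constraints.

Write $\bt=(t_1,t_3,\dots)$, and let $DP$ be the set of strict partitions, including the empty one.
For $\la\in DP$, of length $l(\la)$ and weight $|\la|$, we denote by $Q_\la(\bt)$ the Q-polynomial
in Macdonald's normalization (see section \ref{sec:Q}). The Mironov-Morozov series is
\begin{equation}\label{eqn:MM}
\tau_{MM}(\bt):=\sum_{\la\in DP}\Big(\frac{\hbar}{16}\Big)^{|\la|/3}2^{-l(\la)}\,
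\frac{Q_\la(\delta_{k,1})\,Q_{2\la}(\delta_{k,3}/3)}{Q_{2\la}(\delta_{k,1})}\,Q_\la(\bt),
\end{equation}
where an argument such as $\delta_{k,1}$ indicates the value given to $t_k$. For $m\geq-1$ put
\begin{equation}\label{eqn:L}
L_m:=\frac14\sum_{k+l=2m}\frac{\partial^2}{\partial t_k\partial t_l}
+\frac12\sum_{k}kt_k\frac{\partial}{\partial t_{k+2m}}
-\frac1{2\hbar}\frac{\partial}{\partial t_{2m+3}}
+\frac{t_1^2}{4}\delta_{m,-1}+\frac1{16}\delta_{m,0}.
\end{equation}
In all sums, the subscripts of $t$ are restricted to positive odd integers.

\begin{thm}[Liu-Yang \cite{LY1}]\label{thm:main}
For every $m\geq-1$ we have $L_m\,\tau_{MM}=0$.
\end{thm}

These equations have only one solution with constant term $1$, so the theorem gives the formula of
Mironov and Morozov.

\begin{cor}\label{cor:KW}
$\tau_{KW}(\bt)=\tau_{MM}(\bt)$.
\end{cor}

The derivation of this formula in \cite{MM} goes through Kontsevich's matrix integral. As explained
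in \cite{A2}, it rests on a theorem of Di Francesco, Itzykson and Zuber \cite{DIZ} about Gaussian
matrix averages of certain polynomials, which J\'ozefiak \cite{J} identified with Q-polynomials.
Liu and Yang \cite{LY1} proved Theorem \ref{thm:main} by computing how the adjoints of $L_{-1}$ and
$L_2$ act on Q-polynomials, and then checking a long list of identities for the numbers
$Q_\la(\delta_{k,3}/3)$ by induction. In \cite{LY2} they gave a simpler proof of Corollary
\ref{cor:KW}. It combines the cut-and-join equation of \cite{A1} with formulas for the action of
W-type operators on Q-polynomials.

Our proof of Theorem \ref{thm:main} needs no matrix integral, no formula for the action of a
differential operator on $Q_\la$, and no evaluation of $Q_\la(\delta_{k,3}/3)$. Its only inputs are
the textbook facts in section \ref{sec:Q} and Cauchy's determinant. There are three steps.
\begin{enumerate}
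\item The straightening rules for Q-polynomials are preserved if each index $r$ is doubled and given
the weight $(2r-1)!!$. This sums the series \eqref{eqn:MM} to a Pfaffian.
\item One integration by parts shows that the entries of the Pfaffian have the form
$(a_ib_j-b_ia_j)/(z_i+z_j)$. Such a Pfaffian is, up to a simple factor, a determinant.
\item The Airy operator acts on the columns of the determinant by a strictly triangular matrix.
The resulting differential equation is a generating series for all the equations $L_m\tau_{MM}=0$.
\end{enumerate}

Several objects on this route are known. The Pfaffian in step 1 is a formal counterpart of the
Pfaffian of principal value integrals which Borot and Wulkenhaar \cite{BW} obtain from the matrix
model, and this step plays the role of the averaging theorem of \cite{DIZ,J}. The formula for the
entries in step 2 was obtained by Wang and Yang \cite{WY}, who took the results of \cite{MM,LY1} and
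Alexandrov's theorem that KdV solves BKP \cite{A3} as input. The passage from Pfaffian to
determinant is a special case of an identity of Okada \cite{Ok}. The determinant is the one in
\cite{K,IZ}, and the operator $D$ below is that of Kac and Schwarz \cite{KS}. The change of variables
in step 3 is a summed form of the calculation which derives Virasoro constraints from
Schwinger-Dyson equations \cite{GN,MMM}. Our contribution is the direct argument for steps 1 and 2,
which links these pieces starting from \eqref{eqn:MM} alone. All three steps are proved in full.

For completeness, we also prove the remaining theorem in the introduction of \cite{LY1}. It was
conjectured in \cite{A2}, and given Corollary \ref{cor:KW} it follows from \cite{MMNO} as well.

\begin{thm}\label{thm:hyper}
The series $\tau_{KW}(\bt/2)$ is a hypergeometric BKP tau function.
\end{thm}

Section \ref{sec:pre} fixes notation and lists the facts which we quote. Steps 1 and 2 are carried
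out in section \ref{sec:det}. Section \ref{sec:Vir} contains step 3 and the proofs of Theorem
\ref{thm:main} and Corollary \ref{cor:KW}. Theorem \ref{thm:hyper} is proved in section
\ref{sec:hyper}, and the Pfaffian identity in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{The Kontsevich-Witten tau function}

Let $\psi_1,\dots,\psi_n$ be the first Chern classes of the cotangent lines at the marked points on
the moduli space $\overline{\mathcal M}_{g,n}$ of stable curves. By definition,
\[
\log\tau_{KW}=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n\geq0}
\Big(\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\Big)
\prod_{i=1}^n(2k_i+1)!!\,t_{2k_i+1}.
\]
In particular $\tau_{KW}(0)=1$. The Virasoro form of the Witten-Kontsevich theorem
(cf. \cite{K,DVV,KS}) says that
\begin{equation}\label{eqn:WK}
L_m\,\tau_{KW}=0\qquad(m\geq-1).
\end{equation}
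This is not used in the proof of Theorem \ref{thm:main}.

\subsection{Q-polynomials and Pfaffians}\label{sec:Q}

Rational functions of $u=(u_1,\dots,u_n)$ are expanded in the region $|u_1|\gg\dots\gg|u_n|$. That
is, we work in the field $\mathbb Q((u_1))\cdots((u_n))$ of iterated Laurent series, which also
contains all formal power series. The same convention applies to $x=(x_1,\dots,x_n)$. Put
\[
S(u):=\prod_{i<j}\frac{u_i-u_j}{u_i+u_j},\qquad p_k(u):=\sum_{i=1}^nu_i^k .
\]
For $\al\in\mathbb Z^n$, $n\geq0$, the polynomial $Q_\al(\bt)$ is defined by
\begin{equation}\label{eqn:gen}
\sum_{\al\in\mathbb Z^n}Q_\al(\bt)\,u^\al=S(u)\exp\Big(2\sum_kt_k\,p_k(u)\Big).
\end{equation}
It is homogeneous of degree $\al_1+\dots+\al_n$, where $\deg t_k=k$. We quote the following four
facts from \cite[Section III.8 and its examples]{Mac}.

First, the $Q_\la$ with $\la\in DP$ are Schur's Q-polynomials, and they form a basis of
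$\mathbb Q[\bt]$. We use the inner product for which
$\langle Q_\la,Q_\mu\rangle=2^{l(\la)}\delta_{\la,\mu}$ on this basis. It extends to a pairing
between power series and polynomials.

Second, for all integer sequences $\al,\beta$ and integers $r,s$, the family $\gamma_\al=Q_\al$
obeys the {\it straightening rules}
\begin{equation}\label{eqn:rules}
\begin{aligned}
\gamma_{(\al,r,s,\beta)}+\gamma_{(\al,s,r,\beta)}&=2(-1)^r\delta_{r+s,0}\,\gamma_{(\al,\beta)},\\
\gamma_{(\al,r)}&=\delta_{r,0}\,\gamma_\al\qquad\text{if }r\leq0 .
\end{aligned}
\end{equation}
The first rule is the anticommutation relation of neutral fermions
\cite[III.8, Example 8]{Mac}. The second is seen by setting $u_n=0$ in \eqref{eqn:gen}.

Third, we have the Cauchy identity
\begin{equation}\label{eqn:Cauchy}
\sum_{\la\in DP}2^{-l(\la)}Q_\la(\bt)Q_\la(\bt')=\exp\Big(2\sum_kk\,t_kt'_k\Big).
\end{equation}

Fourth, for $\la\in DP$ we have
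$Q_\la(\delta_{k,1})=2^{|\la|}\prod_i\frac1{\la_i!}\prod_{i<j}\frac{\la_i-\la_j}{\la_i+\la_j}$,
and hence
\begin{equation}\label{eqn:ratio}
\frac{Q_\la(\delta_{k,1})}{Q_{2\la}(\delta_{k,1})}=\prod_i(2\la_i-1)!!.
\end{equation}

For a power series $F(\bt)$, let $F[x]$ be the result of the Miwa substitution $t_k=p_k(x)/k$.
By \eqref{eqn:Cauchy}, the pairing of $F$ with $\exp(2\sum_kt_kp_k(x))$ is $F[x]$. Pairing $F$ with
\eqref{eqn:gen}, one degree at a time, therefore gives
\begin{equation}\label{eqn:repro}
S(x)\,F[x]=\sum_{\al\in\mathbb Z^n}\langle F,Q_\al\rangle\,x^\al .
\end{equation}

We also need a special case of \cite[Theorem 4.7]{Ok} (see also \cite{IOTZ}). A proof is given in
Appendix \ref{sec:app}.

\begin{lem}\label{lem:Pf}
For even $n$ and indeterminates $z_i,a_i,b_i$ $(1\leq i\leq n)$,
\[
\prod_{i<j}(z_i+z_j)\cdot\Pf\Big(\frac{a_ib_j-b_ia_j}{z_i+z_j}\Big)
=\det\big(a_i,\ b_i,\ z_i^2a_i,\ z_i^2b_i,\ \dots,\ z_i^{n-2}a_i,\ z_i^{n-2}b_i\big)_{1\leq i\leq n}.
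\]
\end{lem}
The choice $z_i=u_i$, $a_i=1$, $b_i=-u_i$ gives Schur's identity
\begin{equation}\label{eqn:Schur}
S(u)=\Pf\Big(\frac{u_i-u_j}{u_i+u_j}\Big).
\end{equation}

\section{Computing $\tau_{MM}$ in Miwa variables}\label{sec:det}

In the variables $\hbar^{k/3}t_k$, the series $\tau_{MM}$ and the operators $\hbar^{-2m/3}L_m$ take
the form which they have at $\hbar=1$. So until the end of the proof of Theorem \ref{thm:main} we
set $\hbar=1$. We write $\tau=\tau_{MM}$ and $z_i=1/x_i$.

Extend $w_r=(2r-1)!!$ to all $r\in\mathbb Z$ by
\begin{equation}\label{eqn:w}
w_0=1,\qquad w_{r+1}=(2r+1)\,w_r,
\end{equation}
and put $w_\al:=\prod_iw_{\al_i}$. The recursion gives $w_{r+1}w_{-r-1}=-w_rw_{-r}$, so
\begin{equation}\label{eqn:refl}
w_r\,w_{-r}=(-1)^r .
\end{equation}

\begin{lem}\label{lem:double}
For every integer sequence $\al$,
\[
\langle\tau,Q_\al\rangle=w_\al\,Q_{2\al}(\delta_{k,3}/12).
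\]
\end{lem}
{\bf Proof}:
For $\al\in DP$ this follows from \eqref{eqn:MM} and \eqref{eqn:ratio}, since
$16^{-|\al|/3}Q_{2\al}(\delta_{k,3}/3)=Q_{2\al}(\delta_{k,3}/12)$ by homogeneity.

Both sides obey the rules \eqref{eqn:rules}. This is clear for the left side. On the right side,
doubling the indices removes the sign $(-1)^r$ from the first rule, and \eqref{eqn:refl} restores
it. The second rule is preserved because $w_0=1$.

Finally, a family obeying \eqref{eqn:rules} is determined by its values on $DP$. Indeed, modulo
shorter sequences, the first rule sorts any sequence into weakly decreasing order. If the result is
not a strict partition, then it has two equal adjacent entries or a last entry $\leq0$, and one of
the rules eliminates it in favor of a shorter sequence.
$\Box$

\medskip
The lemma suggests a formal Gaussian average, in which $u_i$ has variance $x_i$. For an iterated
Laurent series $G(u)$, write $G\exp(p_3(u)/6)=\sum_\beta G_\beta u^\beta$ and define
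\[
E[G]:=\sum_{\al\in\mathbb Z^n}w_\al\,G_{2\al}\,x^\al .
\]
Thus we multiply by $\exp(p_3(u)/6)$, replace $u_i^{2r}$ by $w_rz_i^{-r}$, and replace odd powers
of $u_i$ by $0$. The result is an iterated Laurent series in $x$. If the variables are divided into
blocks and $G$ has one factor for each block, then $E[G]$ is the product of the averages of the
factors, each taken in its own block of variables.

By \eqref{eqn:repro}, Lemma \ref{lem:double}, and \eqref{eqn:gen} at $t_k=\delta_{k,3}/12$, we have
\begin{equation}\label{eqn:sum}
S(x)\,\tau[x]=E[S(u)].
\end{equation}
To evaluate the right side we use two rules:
\begin{align}
z_i\,E[u_iG]&=E\big[\partial_{u_i}G+\tfrac12u_i^2G\big],\label{eqn:parts}\\
E[u_i^2G]&=\big(z_i^{-1}-2\partial_{z_i}\big)E[G].\label{eqn:diff}
\end{align}
They can be checked one monomial of $G\exp(p_3(u)/6)$ at a time. For the power $u_i^{2r+1}$ in
\eqref{eqn:parts} and the power $u_i^{2r}$ in \eqref{eqn:diff}, they are the recursion
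\eqref{eqn:w}. For powers of the other parity, both sides vanish.

In one variable, define Laurent series in $z^{-1}$ and an operator by
\[
a(z):=E[1],\qquad b(z):=zE[1]-E[u],\qquad D:=z+\frac1z\,\partial_z-\frac1{2z^2}.
\]

\begin{lem}\label{lem:two}
We have $Da=b$ and $Db=z^2a$. In two variables,
\begin{equation}\label{eqn:two}
E\Big[\frac{u_1-u_2}{u_1+u_2}\Big]=\frac{a(z_1)b(z_2)-b(z_1)a(z_2)}{z_1+z_2}.
\end{equation}
\end{lem}
{\bf Proof}:
By \eqref{eqn:diff} and then \eqref{eqn:parts},
\[
D\,E[G]=zE[G]-\frac1{2z}E[u^2G]=zE[G]-E[uG]+\frac1zE[G'].
\]
Taking $G=1$ gives $Da=b$. Put $c=E[u]$. Since $E[u^2]=2zc$ by \eqref{eqn:parts}, taking $G=u$
gives $Dc=-zc+a/z$. As $D(za)=zb+a/z$, we get $Db=zb+zc=z^2a$.

Now let $\sigma=(u_1-u_2)/(u_1+u_2)$. Apply \eqref{eqn:parts} with $i=1$ and $i=2$, respectively, to
\[
\frac{\sigma}{u_1}=\frac2{u_1+u_2}-\frac1{u_1}\qquad\text{and}\qquad
\frac{\sigma}{u_2}=\frac1{u_2}-\frac2{u_1+u_2},
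\]
and add the results. The denominator $u_1+u_2$ disappears:
\[
(z_1+z_2)\,E[\sigma]
=E\Big[\Big(\frac1{u_1^2}+\frac{u_1}2\Big)-\Big(\frac1{u_2^2}+\frac{u_2}2\Big)\Big].
\]
In one variable, \eqref{eqn:parts} with $G=1/u$ reads $za=E[-u^{-2}+u/2]$. Hence
$E[u^{-2}+u/2]=c-za=-b$, and \eqref{eqn:two} follows.
$\Box$

\medskip
Put $f_{2k}:=z^{2k}a$ and $f_{2k+1}:=z^{2k}b$ for $k\geq0$, and let $\Delta:=\prod_{i<j}(z_j-z_i)$.

\begin{thm}\label{thm:det}
For even $n$,
\[
\Delta\cdot\tau[x]=\det\big(f_{j-1}(z_i)\big)_{1\leq i,j\leq n}.
\]
\end{thm}
{\bf Proof}:
Expand \eqref{eqn:Schur} as a signed sum over the partitions of $\{1,\dots,n\}$ into pairs $i<j$.
In each term, different factors involve disjoint pairs of variables. Hence \eqref{eqn:sum} and
\eqref{eqn:two} give
\[
S(x)\,\tau[x]=\Pf\Big(\frac{a(z_i)b(z_j)-b(z_i)a(z_j)}{z_i+z_j}\Big).
\]
Since $S(x)=\Delta/\prod_{i<j}(z_i+z_j)$, the theorem follows from Lemma \ref{lem:Pf}.
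$\Box$

\section{The Virasoro constraints}\label{sec:Vir}

Consider the operator
\begin{equation}\label{eqn:H}
H:=D^2-z^2=2\,\partial_z+\partial_z\circ z^{-2}\circ\partial_z+\frac54\,z^{-4},
\end{equation}
which is conjugate to the Airy operator $4\partial_y^2-y$ in the variable $y=z^2$. Let $H_i$ denote
$H$ acting in the variable $z_i$.

\begin{lem}\label{lem:Airy}
For even $n$, we have $\sum_{i=1}^nH_i\big(\Delta\cdot\tau[x]\big)=0$.
\end{lem}
{\bf Proof}:
Set $f_j=0$ for $j<0$. Lemma \ref{lem:two} and the relation $[D,z^2]=2$ give
\[
Df_j=f_{j+1}+2\lfloor j/2\rfloor f_{j-2}\qquad(j\geq0).
\]
Since $z^2f_j=f_{j+2}$, it follows that $Hf_j$ is a linear combination of $f_{j-1}$ and $f_{j-4}$
with constant coefficients. Applying $\sum_iH_i$ to the determinant in Theorem \ref{thm:det} is the
same as applying $H$ to one column at a time and adding. In each of these $n$ determinants, the
modified column is a combination of earlier columns. So they all vanish.
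$\Box$

\medskip
It remains to write this equation in the variables $\bt$. Below, $p_r$ means $p_r(x)$.

\begin{pro}\label{pro:chain}
For every $n$ and every power series $F(\bt)$,
\begin{equation}\label{eqn:chain}
\frac1\Delta\sum_{i=1}^nH_i\big(\Delta\cdot F[x]\big)=4\sum_{m\geq-1}p_{2m+4}\cdot(L_mF)[x].
\end{equation}
\end{pro}
{\bf Proof}:
Write $\partial_i=\partial/\partial z_i$. Let $F$, $F_k$, $F_{kl}$ stand for the Miwa substitutions
of $F$, $\partial F/\partial t_k$, $\partial^2F/\partial t_k\partial t_l$. Then
\[
\partial_ix_i=-x_i^2,\qquad \partial_iF=-\sum_kx_i^{k+1}F_k,\qquad
\frac{\partial_i\Delta}{\Delta}=\sum_{j\neq i}\frac1{z_i-z_j}.
\]
In particular $\sum_i\partial_i\Delta=0$. By \eqref{eqn:H} and the Leibniz rule, the left side of
\eqref{eqn:chain} is
\begin{equation}\label{eqn:four}
2\sum_i\partial_iF+\sum_i\partial_i(x_i^2\partial_iF)
+2\sum_{i<j}\frac{x_i^2\partial_iF-x_j^2\partial_jF}{z_i-z_j}+\Big(C+\frac54p_4\Big)F,
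\end{equation}
where $C=\Delta^{-1}\sum_i\partial_i(x_i^2\partial_i\Delta)$. For $d\geq1$ we have
\begin{equation}\label{eqn:geom}
-2\sum_{i<j}\frac{x_i^d-x_j^d}{z_i-z_j}=\sum_{i\neq j}\ \sum_{r+s=d+1}x_i^rx_j^s
=\sum_{r+s=d+1}p_rp_s-d\,p_{d+1},
\end{equation}
where $r,s$ run over positive integers of either parity. So the first three terms of
\eqref{eqn:four} are, in order,
\begin{gather*}
-2\sum_kp_{k+1}F_k,\qquad \sum_{k,l}p_{k+l+4}F_{kl}+\sum_k(k+3)p_{k+4}F_k,\\
\sum_k\Big(\sum_{r+s=k+4}p_rp_s-(k+3)p_{k+4}\Big)F_k .
\end{gather*}
For the last term, differentiating $\Delta$ twice gives
\[
C=-2\sum_{i<j}\frac{x_i^3-x_j^3}{z_i-z_j}
+\sum_{i,j,h\ \text{distinct}}\frac{x_i^2}{(z_i-z_j)(z_i-z_h)} .
\]
The first part is $2p_1p_3+p_2^2-3p_4$ by \eqref{eqn:geom}. In the second part the summand equals
$x_ix_jx_h\cdot x_i^3/((x_i-x_j)(x_i-x_h))$, and its three cyclic permutations add up to
$x_ix_jx_h(x_i+x_j+x_h)$. So the second part is
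\[
\sum_{i,j,h\ \text{distinct}}x_i^2x_jx_h=p_1^2p_2-2p_1p_3-p_2^2+2p_4 .
\]
Hence $C=p_1^2p_2-p_4$, and \eqref{eqn:four} equals
\[
\sum_{k,l}p_{k+l+4}F_{kl}+\sum_k\sum_{r+s=k+4}p_rp_sF_k-2\sum_kp_{k+1}F_k
+\Big(p_1^2p_2+\frac14p_4\Big)F .
\]
As $k$ and $l$ are odd, every term contains exactly one power sum of even index. The terms
containing $p_{2m+4}$ add up to $p_{2m+4}$ times
\[
\sum_{k+l=2m}F_{kl}+2\sum_kp_kF_{k+2m}-2F_{2m+3}
+\Big(p_1^2\,\delta_{m,-1}+\frac14\delta_{m,0}\Big)F .
\]
Since $p_k=kt_k$ for odd $k$, this is $4(L_mF)[x]$.
$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}}:
By Lemma \ref{lem:Airy} and Proposition \ref{pro:chain},
\[
\sum_{m\geq-1}p_{2m+4}\cdot(L_m\tau)[x]=0
\]
for every even $n$. Take the homogeneous part of degree $d$, with $n\geq d$. It is a polynomial
relation among $p_1,\dots,p_d$, which are algebraically independent, so it holds identically in
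them. Only odd power sums occur in $(L_m\tau)[x]$. Thus the coefficient of $p_{2m+4}$ is the part of
$L_m\tau$ of degree $d-2m-4$, and it must vanish. As $d$ is arbitrary, $L_m\tau=0$.
$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor:KW}}:
By Theorem \ref{thm:main} and \eqref{eqn:WK}, every $L_m$ annihilates $\tau_{KW}-\tau_{MM}$.
Suppose that this difference is not zero, and let $P$ be its nonzero homogeneous part of lowest
degree in $\bt$. The term $-\frac1{2\hbar}\partial/\partial t_{2m+3}$ of $L_m$ has degree $-2m-3$,
and all other terms have degree $-2m$. Hence $\partial P/\partial t_{2m+3}=0$ for all $m\geq-1$, and
$P$ is a constant. This contradicts $\tau_{KW}(0)=\tau_{MM}(0)=1$.
$\Box$

\section{An identity for the constants $Q_\la(\delta_{k,3}/3)$}\label{sec:hyper}

This section is needed only for Theorem \ref{thm:hyper}. Orlov \cite{Or} showed that, for any
constants $\bt^*$ and any nonzero constants $\eta_1,\eta_2,\dots$, the series
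\begin{equation}\label{eqn:hyper}
\sum_{\la\in DP}2^{-l(\la)}\Big(\prod_i\eta_{\la_i}\Big)Q_\la(\bt/2)\,Q_\la(\bt^*/2)
\end{equation}
is a tau function of the BKP hierarchy. Such tau functions are called {\it hypergeometric}.
Write $A_\al:=Q_\al(\delta_{k,3}/3)$.

\begin{lem}\label{lem:rho}
There are nonzero rational numbers $\rho_r$, $r\geq0$, such that
$A_{2\la}=A_\la\prod_i\rho_{\la_i}$ for all $\la\in DP$.
\end{lem}
{\bf Proof}:
Define $e_r$ for $r\in\mathbb Z$ by $\sum_re_ru^r=\exp(2u^3/3)$, so that $re_r=2e_{r-3}$. By
\eqref{eqn:gen},
\[
\sum_{r,s}A_{(r,s)}u^rv^s=\frac{u-v}{u+v}\exp\Big(\frac23(u^3+v^3)\Big).
\]
The operator $u\partial_u+v\partial_v$ replaces the factor $(u-v)/(u+v)$ on the right by
$2(u^3-2u^2v+2uv^2-v^3)$. Therefore
\begin{equation}\label{eqn:A}
(r+s)A_{(r,s)}=(r-s)e_re_s+4(e_{r-1}e_{s-2}-e_{r-2}e_{s-1}).
\end{equation}
Note that $e_r\neq0$ exactly when $r$ is a non-negative multiple of $3$. So for $r\geq0$ the two
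vectors in the equation
\[
(e_{2r},\,e_{2r-2},\,e_{2r-1})=\rho_r\,(e_r,\,e_{r-1},\,-2e_{r-2})
\]
have a single nonzero entry, in the same position. This equation defines $\rho_r\neq0$, with
$\rho_0=1$. Substituting it in \eqref{eqn:A} for the pair $(2r,2s)$ gives
$A_{(2r,2s)}=\rho_r\rho_sA_{(r,s)}$ whenever $r>s\geq0$. Append a zero to $\la$ if its length is
odd. By \eqref{eqn:gen} and \eqref{eqn:Schur}, $A_\la$ is the Pfaffian with entries
$A_{(\la_i,\la_j)}$ for $i<j$, and likewise for $2\la$. The lemma follows.
$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:hyper}}:
By Corollary \ref{cor:KW}, equation \eqref{eqn:ratio} and Lemma \ref{lem:rho}, $\tau_{KW}(\bt/2)$ is
the series \eqref{eqn:hyper} with $t^*_k=2\delta_{k,3}/3$ and $\eta_r=(\hbar/16)^{r/3}w_r\rho_r$.
$\Box$

\appendix

\section{Proof of Lemma \ref{lem:Pf}}\label{sec:app}

Both sides are linear combinations, over $\mathbb Q(z_1,\dots,z_n)$, of the monomials
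$\prod_{i\in I}a_i\prod_{i\notin I}b_i$ with $|I|=n/2$. Both change sign when two triples
$(z_i,a_i,b_i)$ are exchanged. So it suffices to compare the coefficients of
$a_1b_2a_3b_4\cdots a_{n-1}b_n$. To do this, set $(a_i,b_i)=(1,0)$ for odd $i$ and
$(a_i,b_i)=(0,1)$ for even $i$. The Pfaffian becomes Cauchy's determinant
\[
\det\Big(\frac1{z_i+z_j}\Big)_{i\ \text{odd},\ j\ \text{even}}
=\frac{\prod_{i<j,\ j-i\ \text{even}}(z_j-z_i)}{\prod_{i<j,\ j-i\ \text{odd}}(z_i+z_j)} .
\]
Hence the left side of the lemma becomes $\prod_{i<j,\ j-i\ \text{even}}(z_j^2-z_i^2)$. On the right
side, list the odd rows and the odd columns first. The matrix is then block diagonal, with
Vandermonde blocks in $z_1^2,z_3^2,\dots$ and in $z_2^2,z_4^2,\dots$. Its determinant is the same
product.
$\Box$

\end{document}
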